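\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Local exponentiality of some semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be a smooth one-parameter group on a Mackey complete locally convex space $E$.
We prove that the Lie group $E\rtimes_\alpha\R$ is locally exponential if and only if, on the imaginary axis
near infinity, the resolvent of the generator exists and grows at most polynomially. This answers a question of Neeb from 2006.
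We also show that $C^\infty(M)\rtimes\R$ is not locally exponential for any non-trivial flow on a compact manifold,
which was known only for special flows. Finally, we construct a regular Fr\'echet--Lie group whose exponential function
is not locally surjective although its derivative is invertible everywhere, with a smooth inverse.
\end{abstract}

\maketitle

\section{Introduction}

Problem IV.4 of Neeb's survey \cite{Neeb} asks for a characterization of the generators of those smooth one-parameter groups
$\alpha$ on a Mackey complete space $E$ for which the Lie group $E\rtimes_\alpha\R$ is locally exponential.
These groups are the simplest test cases for the question when the exponential function of an infinite dimensional Lie group
provides a chart. Twenty years later the problem is still listed as open in \cite[Problem 8.4.8]{GNbook}.
For Banach spaces there is no obstruction, and the case $E=\R^\N$ is covered by the work of Hofmann and Neeb \cite{HN} on pro-Lie algebras.
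For $E=C^\infty(M)$ and a flow on a compact manifold $M$, Chirvasitu, Dahmen, Neeb, and Schmeding \cite{CDNS} disproved local exponentiality in several
cases, in particular if some non-periodic orbit is locally closed or if the flow is linear on an orbit closure which is a torus.
Their results do not cover general flows.

\medskip

We use the calculus and the Lie theory of \cite{Neeb,GNbook}. A Lie group with a smooth exponential function is \emph{locally exponential}
if $\exp$ maps some open neighbourhood of $0$ diffeomorphically onto an open neighbourhood of the identity.
Throughout, $E$ is a real Hausdorff locally convex space which is Mackey complete. Thus smooth curves in $E$ have integrals, and
$\sum c_kv_k$ converges whenever $(v_k)$ is bounded and $(c_k)$ is absolutely summable.
A \emph{smooth one-parameter group} is a smooth action $(t,v)\mapsto\alpha_tv$ of $\R$ on $E$ by linear maps.
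Its generator $Dv=\frac{d}{dt}\big|_{t=0}\alpha_tv$ is a continuous operator, and $\{\alpha_t:|t|\le c\}$ is equicontinuous for each $c$.

The Lie group $G=E\rtimes_\alpha\R$ has the multiplication $(v,t)(w,r)=(v+\alpha_tw,t+r)$, and its exponential function is given by the Ces\`aro means of $\alpha$:
\[
\exp(v,t)=(\beta_tv,t),\qquad \beta_tv=\int_0^1\alpha_{\tau t}v\,d\tau .
\]
Since $\beta_t$ is linear, the range of $\exp$ is a neighbourhood of the identity if and only if $\beta_t$ is surjective for all small $|t|$.
For the same reason, $G$ is locally exponential if and only if, for some $T>0$, all $\beta_t$ with $|t|<T$ are bijective and
$(t,v)\mapsto\beta_t^{-1}v$ is smooth on $(-T,T)\times E$.

\medskip

One might expect that only the location of the spectrum of $D$ matters. This is wrong even for nuclear Fr\'echet spaces:

\begin{example}\label{first example}\rm
Let $E$ be the product of countably many copies of the space of rapidly decreasing complex sequences, and let $e_{j,n}$ be the $n$th unit vector of the $j$th factor.
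We define a diagonal group by
\[
\alpha_te_{j,n}=e^{t\lambda_{j,n}}e_{j,n},\qquad \lambda_{j,n}=e^{-n}+i\Big(j+\frac1n\Big).
\]
It is smooth because $(\lambda_{j,n})_n$ is bounded for each $j$. For $t\ne0$ the eigenvalues $(e^{t\lambda_{j,n}}-1)/(t\lambda_{j,n})$ of $\beta_t$ do not vanish.
As $n\to\infty$, the numbers $|e^{t\lambda_{j,n}}-1|$ either have a positive limit or are asymptotic to $|t|/n$.
Hence every $\beta_t$ is invertible and $\exp$ is bijective. However, for $t_n=2\pi/(j+1/n)$ the eigenvalue of $\beta_{t_n}$ at $e_{j,n}$ is $O(e^{-n})$.
Thus $\beta_{t_n}^{-1}$ maps the $n$th term of the null sequence $e^{-n/2}e_{j,n}$ to the $n$th term of an unbounded one. The inverse of $\exp$ is therefore discontinuous at all the points $(0,2\pi/j)$.
\end{example}

We will solve Neeb's problem by showing that a growth condition for the resolvent is precisely what is missing in this example.
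We will also see that, for general regular Lie groups, even uniform resolvent estimates do not imply local exponentiality.

\section{One-parameter groups on locally convex spaces}

Operators are extended to the complexification $E_\C$ by linearity, and seminorms by $p(v+iw)=\sup_\theta p(v\cos\theta+w\sin\theta)$.
If $E$ is already a complex space and $\alpha$ is complex linear, the arguments below work with $E$ in place of $E_\C$.

We need a standard fact about families of inverses, compare \cite[Part I, Section 5.3]{Hamilton}. Let $U$ be open in a locally convex space and let
$U\times E\to E$, $(x,v)\mapsto b_xv$ be smooth with linear bijections $b_x$. Assume that
\begin{equation}\label{local bound}
\parbox{0.82\textwidth}{for each $x_0\in U$ and each continuous seminorm $p$ there is a continuous seminorm $q$ with
$p(b_x^{-1}v)\le q(v)$ for all $v\in E$ and all $x$ near $x_0$.}
\end{equation}
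Then $(x,v)\mapsto b_x^{-1}v$ is smooth. Indeed, its continuity at $(x_0,b_{x_0}w)$ follows from $b_x^{-1}v-w=b_x^{-1}(v-b_xw)$. The identity
$b_{x+hy}^{-1}-b_x^{-1}=-b_{x+hy}^{-1}(b_{x+hy}-b_x)b_x^{-1}$ then shows that the derivative with respect to $x$ in the direction $y$ is $-b_x^{-1}(\partial_yb)_xb_x^{-1}v$,
and smoothness follows by induction.

The first part of the next theorem is the characterization asked for in \cite{Neeb}. Its proof uses Fourier series of orbits, as do the spectral mapping theorems of
Gearhart and Pr\"u{\ss} \cite{Gearhart,Pruess}. The second part rests on Arveson's spectrum \cite{Arveson} and on a category argument of the kind
known from the study of ranges of generalized scalar operators, see \cite{Vrbova}.

\begin{theorem}\label{main}
Let $\alpha$ be a smooth one-parameter group on $E$ with generator $D$, and let $G=E\rtimes_\alpha\R$.
\begin{enumerate}[(1)]
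\item $G$ is locally exponential if and only if there is $s_0>0$ such that $D-is$ is bijective on $E_\C$ for all real $s$ with $|s|\ge s_0$ and,
for every continuous seminorm $p$, there are a continuous seminorm $q$ and $n\in\N_0$ with
\[
p\big((D-is)^{-1}v\big)\le|s|^nq(v)\quad\text{for all $|s|\ge s_0$ and $v\in E_\C$.}
\]
In this case, $\exp$ is a diffeomorphism of $E\times(-2\pi/s_0,2\pi/s_0)$ onto itself.

\item Let $E$ be a Fr\'echet space and assume that the range of $\exp$ is a neighbourhood of the identity.
Then for every $\alpha$-invariant continuous seminorm $p$ there is $C>0$ with $p(Dv)\le Cp(v)$ for all $v\in E$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $t\ne0$ and $k\in\Z$ we set $s_k=2\pi k/t$ and
\[
M_kv=\int_0^1e^{-2\pi ik\tau}\alpha_{\tau t}v\,d\tau ,
\]
so that $M_0=\beta_t$. The operators $D$, $\alpha_t$, and $M_k$ commute with each other. Integrating the derivative of the integrand gives
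$(tD-2\pi ik)M_k=\alpha_t-1$ for all $k$. Comparing this with the case $k=0$ we get
\begin{equation}\label{coefficients}
(D-is_k)M_k=D\beta_t\qquad\text{and}\qquad(D-is_k)(M_k-\beta_t)=is_k\beta_t .
\end{equation}
We write $R(s)=(D-is)^{-1}$ whenever this inverse exists.

If $G$ is locally exponential then, by compactness, $\{\beta_t^{-1}:|t|\le T\}$ is equicontinuous for some $T>0$. For $|s|\ge2\pi/T$ we use
\eqref{coefficients} with $t=2\pi/s$ and $k=1$. It shows that $D-is$ is bijective with $isR(s)=(M_1-\beta_t)\beta_t^{-1}$. These operators form an equicontinuous set, so
the condition in (1) holds with $n=0$.

Conversely, assume this condition. Iterating the identity
\begin{equation}\label{gain}
isR(s)=R(s)D-1
\end{equation}
we obtain $isR(s)=(is)^{-n}R(s)D^{n+1}-\sum_{j=0}^n(is)^{-j}D^j$. Hence $\{sR(s):|s|\ge s_0\}$ is equicontinuous, and so is the set of the operators
$s^2(D^2+s^2)^{-1}=s^2R(s)R(-s)$. As $\sum_{k\ge1}s_k^{-2}=t^2/24$, the series
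\begin{equation}\label{inverse}
\gamma_t=1-\frac t2D+2\sum_{k=1}^\infty D^2(D^2+s_k^2)^{-1},\qquad 0<|t|<2\pi/s_0,
\end{equation}
converges pointwise and defines an equicontinuous family of operators on $E$. Each $\gamma_t$ commutes with $\beta_t$.

For $v\in E$ and a continuous linear functional $\varphi$ on $E_\C$, the numbers $\varphi(M_kv)$ are the Fourier coefficients of the smooth function
$\tau\mapsto\varphi(\alpha_{\tau t}v)$ on $[0,1]$. By Dirichlet's theorem, their symmetric partial sums converge to the mean of the two boundary values.
Moreover, \eqref{coefficients} gives
\[
M_k+M_{-k}=\big(R(s_k)+R(-s_k)\big)D\beta_t=2D^2(D^2+s_k^2)^{-1}\beta_t .
\]
Therefore,
\[
1+\frac t2D\beta_t=\frac12(1+\alpha_t)=\beta_t+2\sum_{k=1}^\infty D^2(D^2+s_k^2)^{-1}\beta_t ,
\]
that is, $\gamma_t\beta_t=1$. Thus $\beta_t$ is bijective with inverse $\gamma_t$. Since $\beta_0=1$, the family $(\beta_t)$ satisfies \eqref{local bound} on $(-2\pi/s_0,2\pi/s_0)$,
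and (1) is proved.

\medskip

Under the assumptions of (2), $\beta_t$ is surjective for small $|t|$. By \eqref{coefficients} there is $s_0>0$ such that $D-is$ is surjective on $E_\C$ for $|s|>s_0$.
Let $Y$ be the completion of the normed space $(E_\C/\ker p,p)$ and let $\iota:E_\C\to Y$ be the canonical map. For $h$ in the Schwartz space $\Sch$ we define
\[
\alpha(h)v=\int_\R h(\tau)\,\iota(\alpha_\tau v)\,d\tau\in Y,\qquad \hat h(\xi)=\int_\R h(\tau)e^{i\xi\tau}d\tau,\qquad L_sh=h'+ish .
\]
The invariance of $p$ gives $\|\alpha(h)v\|\le\|h\|_1\,p(v)$, and integration by parts yields
\[
\alpha(h)(D-is)v=-\alpha(L_sh)v .
\]
Call an open set $O\subseteq\R$ \emph{negligible} if $\alpha(h)=0$ whenever $\hat h\in C_c^\infty(O)$. By a partition of unity, the union of all negligible sets is negligible.
We claim that its complement $\Sigma$ is contained in $[-s_0,s_0]$.

Let $p_1\le p_2\le\cdots$ be seminorms whose open unit balls form a basis of $0$-neighbourhoods in $E_\C$. The sets
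\[
S_n=\big\{s\in\R:\ \|\alpha(h)v\|\le n\,\|L_s^2h\|_1\,p_n(v)\text{ for all }h\in\Sch,\ v\in E_\C\big\}
\]
are closed. For $|s|>s_0$ the operator $(D-is)^2$ is surjective and hence open. So there is $n$ such that every $v$ with $p_n(v)<1$ is of the form $(D-is)^2u$ with $p(u)\le1$.
As $\alpha(h)v=\alpha(L_s^2h)u$, this implies $s\in S_n$. If the claim is false, Baire's theorem for the locally compact space $\Sigma\setminus[-s_0,s_0]$
therefore yields $n\in\N$ and an open interval $I$ with $\emptyset\ne\Sigma\cap I\subseteq S_n$.

Fix $g\in\Sch$ such that $\hat g$ is supported in $[-1,1]$ and $\sum_{j\in\Z}\hat g(\xi-j)=1$. For $\varepsilon>0$, the Fourier transform of
$g_j(\tau)=\varepsilon e^{-ij\varepsilon\tau}g(\varepsilon\tau)$ is $\hat g(\xi/\varepsilon-j)$, and it is supported in $I_j=[(j-1)\varepsilon,(j+1)\varepsilon]$.
Let $\hat h\in C_c^\infty(I)$. Then $h=\sum_jh*g_j$ with $O(1/\varepsilon)$ non-zero terms, and for small $\varepsilon$ the intervals $I_j$ belonging to these terms lie in $I$.
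If such an $I_j$ does not meet $\Sigma$ then $\alpha(h*g_j)=0$. Otherwise, $I_j$ contains some $s\in S_n$, and with $\theta=s/\varepsilon-j\in[-1,1]$ we get
\[
\|\alpha(h*g_j)v\|\le n\|h\|_1\|L_s^2g_j\|_1\,p_n(v)=\varepsilon^2n\|h\|_1\|L_\theta^2g\|_1\,p_n(v).
\]
Summing over $j$ gives $\|\alpha(h)v\|=O(\varepsilon)$ and thus $\alpha(h)=0$. Hence $I$ is negligible, which contradicts $\Sigma\cap I\ne\emptyset$ and proves the claim.

Finally, we take $f\in\Sch$ such that $\hat f$ has compact support and equals $1$ near $[-s_0,s_0]$, and we set $f_\varepsilon(\tau)=f(\tau/\varepsilon)/\varepsilon$.
For $0<\varepsilon<1$ the Fourier transform of $f_\varepsilon-f$ has compact support outside $\Sigma$, so that $\alpha(f)v=\alpha(f_\varepsilon)v$.
Letting $\varepsilon\to0$ we obtain $\alpha(f)v=\iota(v)$ for all $v$. Therefore
\[
p(Dv)=\|\alpha(f)Dv\|=\|\alpha(f')v\|\le\|f'\|_1\,p(v).\qedhere
\]
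\end{proof}

The second part settles the case of all flows on compact manifolds, whatever their dynamics:

\begin{corollary}
Let $\sigma$ be a non-trivial smooth flow on a compact manifold $M$ and $\alpha_tf=f\circ\sigma_t$. Then the range of the exponential function of $C^\infty(M)\rtimes_\alpha\R$
is not a neighbourhood of the identity. In particular, this group is not locally exponential.
\end{corollary}

\begin{proof}
The supremum norm is invariant, and $D$ is a non-zero vector field. Choose $x\in M$ and $f\in C^\infty(M)$ with $f(x)=0$ and $Df(x)=1$.
The functions $f_n=\sin(nf)$ are bounded by $1$, whereas $Df_n(x)=n$.
\end{proof}

Compactness is essential here. The dilations on $C^\infty(\R)$ have the generator $D=x\frac d{dx}$. For $s\ne0$ the operator $D-is$ is injective, because $|x|^{is}$ has no limit at $0$, and its inverse is
\[
R(s)f(x)=-\frac{f(0)}{is}+\int_0^1\tau^{-is-1}\big(f(\tau x)-f(0)\big)\,d\tau .
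\]
These operators are equicontinuous for $|s|\ge s_0$, for every $s_0>0$. By Theorem \ref{main}, the exponential function is a global diffeomorphism.

\medskip

There is a class of spaces on which the phenomenon of Example \ref{first example} cannot occur. A \emph{quojection} is the projective limit of a sequence of Banach spaces $X_n$ with surjective
linking maps, for instance a countable product of Banach spaces. The canonical maps $\pi_n$ onto $X_n$ are then surjective, too.

\begin{corollary}
If $E$ is a quojection, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $E\rtimes_\alpha\R$ is locally exponential.
\item The range of $\exp$ is a neighbourhood of the identity.
\item $D-is$ is surjective on $E_\C$ for all real $s$ of sufficiently large modulus.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by \eqref{coefficients}. Assume that $D-is$ is surjective for $|s|\ge s_0$.
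Frerick, Jord\'a, Kalmes, and Wengenroth \cite[Theorem 2]{FJKW} proved that a continuous generator $D$ of a strongly continuous semigroup on a quojection has the following property:
for every $n$ there is $m$ such that $\pi_nD^k$ vanishes on $\ker\pi_m$ for all $k\in\N_0$. We apply this to $E_\C$. The closed $D$-invariant subspaces
$N_n=\bigcap_k\ker(\pi_nD^k)$ then satisfy $\ker\pi_m\subseteq N_n\subseteq\ker\pi_n$. Hence $E_\C$ is the projective limit of the Banach spaces $E_\C/N_n$, on which $D$ induces
bounded operators $D_n$.

For $|s|\ge s_0$ the operator $D_n-is$ is surjective. Its adjoint is thus bounded from below, so that $is$ is not a boundary point of the spectrum of $D_n$.
Since this spectrum is bounded, it misses both rays $\{is:\pm s\ge s_0\}$. On these rays the resolvent of $D_n$ is continuous and tends to $0$ at infinity, and hence it is bounded.
Passing to the projective limit we obtain the condition of Theorem \ref{main} (1).
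\end{proof}

Gl\"ockner \cite[Section 7]{Gloeckner} asked whether, in a locally exponential Lie group, every subgroup which is a submanifold is an embedded Lie subgroup.
This would mean that, near the identity, it is the exponential image of its Lie algebra. The answer is negative because the resolvent condition passes neither to invariant subspaces nor to quotients:

\begin{example}\rm
Let $E$ be the space of pairs of real Schwartz functions on $\R$ and
\[
\alpha_t(f,g)=\big(e^{-t}f(\cdot+t),\,e^tg(\cdot+t)\big).
\]
On the two components, $D-is$ is the Fourier multiplier with symbol $i(\xi-s)\mp1$. All derivatives of the reciprocals of these symbols are bounded uniformly in $\xi$ and $s$.
Thus $\{R(s):s\in\R\}$ is equicontinuous, and the exponential function of $G=E\rtimes_\alpha\R$ is a global diffeomorphism.

Let $F$ consist of the pairs in $E$ of the form $(e^xu,e^{-x}u)$. This subspace is complemented, a projection being given by $u=(e^xf+e^{-x}g)/(e^{2x}+e^{-2x})$.
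It is invariant, and $\alpha$ acts on $u$ by translation. Since $\int e^{-isx}(u'-isu)\,dx=0$, none of the operators $D-is$ is surjective on $F_\C$.
Hence $F\rtimes_\alpha\R$ is a closed subgroup and a split submanifold of $G$ whose exponential function is not locally surjective.
Moreover, $D-is$ is bijective on $E_\C$ but not surjective on $F_\C$, so it is not injective on $(E/F)_\C$. The quotient of $G$ by the normal vector subgroup $F$ is therefore not locally exponential either.
\end{example}

Theorem \ref{main} also has consequences for an arbitrary Lie group with a smooth exponential function and a Mackey complete Lie algebra $\g$.
The derivative of $\exp$ at $x\in\g$, translated back to the identity, is
\[
\kappa(x)=\int_0^1\Ad\big(\exp(-\tau x)\big)\,d\tau,
\]
see \cite[Section II.5]{Neeb}. Thus $\kappa(tx)$ is the operator $\beta_t$ of the one-parameter group $\Ad(\exp(-tx))$. If the Lie group is locally exponential, every $\ad x$ therefore satisfies the resolvent condition of
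Theorem \ref{main}. If, in addition, $\g$ is a Fr\'echet space, $\ad x$ is bounded with respect to each $\Ad$-invariant continuous seminorm.

\section{A regular group of triangular matrices}

For a pro-Lie algebra, the invertibility of $\kappa(x)$ for all $x$ near $0$ already implies local exponentiality \cite[Section 7]{HN}. We now show that there is no such inverse function theorem for
general regular Lie groups, even if the inverse is assumed to be smooth. The linearized equation will meet only one small divisor at a time, whereas the non-linear one multiplies
the small divisors of many scales. This is the mechanism behind the Brjuno condition in holomorphic dynamics, see \cite{Yoccoz}.

\begin{theorem}\label{triangular}
There is a regular Lie group $G$, modelled on a nuclear Fr\'echet space, with the following properties.
\begin{enumerate}[(1)]
\item $\kappa(x)$ is bijective for every $x\in\g$, and $(x,w)\mapsto\kappa(x)^{-1}w$ is smooth on $\g\times\g$.
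\item The range of $\exp$ is not a neighbourhood of the identity.
\end{enumerate}
\end{theorem}

\begin{proof}
For $J\in\N$ we consider strictly upper triangular complex matrices $(a_{lm})$ of size $n=2^J$, with indices $0,\dots,n-1$. We call $m-l$ the \emph{degree} of the entry $a_{lm}$.
With $\Lambda_J=J4^J$ and $k\in\N$ we define submultiplicative norms
\[
\|(a_{lm})\|_{J,k}=\sum_{l<m}|a_{lm}|\,e^{-(m-l)\Lambda_J/k}.
\]
They increase with $k$, and since all degrees are at least $1$ we have
\begin{equation}\label{room}
\|\cdot\|_{J,k}\le e^{-\Lambda_J/(2k)}\|\cdot\|_{J,2k}.
\end{equation}
Let $\A$ be the Fr\'echet algebra of all sequences $a=(a_J)_{J\in\N}$ of such matrices for which all the norms $\|a\|_k=\sup_J\|a_J\|_{J,k}$ are finite. It is nuclear by \eqref{room}, because
$\sum_J4^Je^{-\Lambda_J/(2k)}<\infty$.

Each $a_J$ is nilpotent and, by \eqref{room}, $\|a_J\|_{J,k}\to0$ for $J\to\infty$. Hence the Neumann series of every $a\in\A$ converges. The unit group of the locally $m$-convex Fr\'echet algebra
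$\C1\oplus\A$ is therefore the open set $\C^\times(1+\A)$. Open unit groups of such algebras are regular Lie groups \cite{GNcia}, and a Lie group extension is regular if and only if its kernel and its quotient are
\cite[Section V.1]{Neeb}. So $1+\A$ is regular.

For fixed $J$ and $0\le l<n$, let $b_j(l)$ be the binary digits of $l$ and set
\[
\delta_j=e^{-2^j4^J},\qquad \rho_l=\sum_{j=0}^{J-1}b_j(l)\delta_j\in[0,1],\qquad \mu_l=\rho_l+2\pi i\,J!\,l .
\]
Let $2^{\nu(d)}$ be the largest power of $2$ dividing $d$. For $l<m$ the lowest binary digit in which $l$ and $m$ differ has the index $\nu(m-l)$. Since $\delta_{j+1}=\delta_j^2$ and $\delta_0\le e^{-4}$, we get
\begin{equation}\label{divisors}
\tfrac12e^{-(m-l)4^J}\le\tfrac12\delta_{\nu(m-l)}\le|\rho_m-\rho_l|\le2\delta_{\nu(m-l)}.
\end{equation}
Let $H=(H_J)$ with $H_J=\diag(\mu_0,\dots,\mu_{n-1})$. The commutator with $H$ multiplies the entries of $a_J$ by the numbers $\mu_l-\mu_m$, which have modulus at most $1+2\pi J!\,2^J$.
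By \eqref{room} it is thus continuous on $\A$, with $\|[H,a]\|_k\le C_k\|a\|_{2k}$. As the real parts of these numbers lie in $[-1,1]$, conjugation with $e^{tH}$ is a smooth action of $\R$ on $\A$. Hence
\[
G=\{(1+a)e^{tH}:a\in\A,\ t\in\R\}\cong(1+\A)\rtimes\R
\]
is a regular Lie group with Lie algebra $\g=\A\oplus\R H$. Its exponential function is the matrix exponential in each component.

\medskip

To prove (1) we fix $x=a+tH\in\g$ and a real $s$ with $|s|\ge1$. On the $J$th component of $\A$ we have $\ad x-is=\Delta+\ad a_J$, where $\Delta$ multiplies the entry with indices $l,m$ by
\[
\Delta_{lm}=t(\rho_l-\rho_m)-i\big(\omega(m-l)+s\big),\qquad \omega=2\pi J!\,t .
\]
If $|\omega|\le1/(2n)$ then $|\Delta_{lm}|\ge1/2$ for all $l<m$. If $|\omega|>1/(2n)$, there is at most one degree $d$ with $|\omega d+s|<1/(4n)$. For the entries of this exceptional degree
we use the real part and \eqref{divisors} to get $|\Delta_{lm}|\ge e^{-d4^J}/(8\pi nJ!)$. In both cases $\Delta$ is invertible. Since $\ad a_J$ raises degrees, $\Delta+\ad a_J$ has the inverse
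\[
\sum_{j=0}^{n-2}\Delta^{-1}\big(-(\ad a_J)\Delta^{-1}\big)^j .
\]
We apply the $j$th term to a matrix $w_J$ and expand. An entry of degree $d$ of the result is a sum of products of an entry of $w_J$, of $j$ entries of $a_J$, and of $j+1$ factors $1/\Delta_{lm}$.
The degrees of these last factors are pairwise distinct and at most $d$. Their product thus has modulus at most $c_Je^{d4^J}$, where $c_J=8\pi nJ!\,(4n)^n$.
For $J\ge4k$ and $d\ge1$ we have
\[
e^{d4^J}e^{-d\Lambda_J/k}\le e^{-\Lambda_J/(4k)}e^{-d\Lambda_J/(2k)} .
\]
If $K\ge1$ and $\|a\|_{2k}\le K$, submultiplicativity therefore gives
\[
\|(\Delta+\ad a_J)^{-1}w_J\|_{J,k}\le c_J\,n\,(2K)^ne^{-\Lambda_J/(4k)}\|w_J\|_{J,2k}.
\]
The factor on the right is bounded in $J$ because $\log(c_Jn(2K)^n)=O(J2^J)$. For the finitely many $J<4k$ we simply use $e^{d4^J}\le e^{n4^J}$.
Hence $\ad x-is$ is bijective on $\A$, and
\[
\|(\ad x-is)^{-1}w\|_k\le C(k,K)\|w\|_{2k}\quad\text{for $|s|\ge1$, $t\in\R$, and $\|a\|_{2k}\le K$.}
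\]

By Theorem \ref{main} with $D=-\ad x$ and $s_0=1$, the restriction $b_x$ of $\kappa(x)$ to $\A$ is bijective, and its inverse is the operator $\gamma_1$ of \eqref{inverse}.
We insert the last estimate into \eqref{gain} and \eqref{inverse}. This yields, for every $k$, some $k'$ such that $\|b_x^{-1}w\|_k\le C'(k,K)\|w\|_{k'}$ whenever $|t|\le K$ and $\|a\|_{k'}\le K$.
So \eqref{local bound} holds, and $(x,w)\mapsto b_x^{-1}w$ is smooth. Since $\kappa(x)H-H\in\A$, the inverse of $\kappa(x)$ on $\g$ is given by
\[
w+cH\mapsto cH+b_x^{-1}\big(w-c(\kappa(x)H-H)\big),
\]
and (1) follows.

\medskip

For (2), let $S_J$ have ones on the superdiagonal and zeros elsewhere. Then $S=(S_J)\in\A$, and $g_r=(1+S/r)e^{H/r}$ converges to the identity for $r\to\infty$.
Assume that $g_r=\exp(a+tH)$ for some $r\in\N$. Comparing the moduli of the diagonal entries gives $t=1/r$. We take $J\ge r$ so large that $\|a_J\|_{J,4}\le1$ and write $L=n-1$.
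The triangular matrix $a_J+H_J/r$ has distinct diagonal entries, so it has an eigenvector $(u_0,\dots,u_L)$ with $u_L=1$ for the eigenvalue $\mu_L/r$. This means that
\[
\frac{\mu_L-\mu_l}{r}\,u_l=\sum_{m>l}a_{lm}u_m ,
\]
where $a_{lm}$ are the entries of $a_J$. As $|\mu_L-\mu_l|\ge r$ for $l<L$, downward induction gives $|u_l|\le e^{(L-l)\Lambda_J/4}$. In particular, $|u_0|\le e^{n\Lambda_J/4}$.

The same vector is an eigenvector of the $J$th component of $g_r$. Since $r$ divides $J!$, the diagonal entries of this matrix are $z_l=e^{\rho_l/r}\in[1,e]$, and the eigenvalue equation reads
$r(z_L-z_l)u_l=z_{l+1}u_{l+1}$. By \eqref{divisors} we have $r|z_L-z_l|\le6\delta_{\nu(L-l)}$. Together with $\sum_{d=1}^L2^{\nu(d)}=J2^{J-1}$ this implies
\[
|u_0|\ge\prod_{d=1}^L\frac1{6\delta_{\nu(d)}}\ge6^{-n}e^{4^JJ2^{J-1}}=6^{-n}e^{n\Lambda_J/2}.
\]
For large $J$ the two estimates for $|u_0|$ contradict each other. Hence no $g_r$ belongs to the range of $\exp$.
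\end{proof}

The obstruction in Theorem \ref{triangular} cannot be seen in any single component. By \eqref{divisors}, the image of $G$ in each of them is a finite dimensional solvable group without non-zero purely imaginary roots,
and every $g_r$ has a unique logarithm there. These logarithms merely grow too fast to form an element of $\g$.

\begin{thebibliography}{CDNS24}

\bibitem[Arv74]{Arveson}
W.~Arveson, \emph{On groups of automorphisms of operator algebras}, J. Funct. Anal. \textbf{15} (1974), 217--243.

\bibitem[CDNS24]{CDNS}
A.~Chirvasitu, R.~Dahmen, K.-H.~Neeb, and A.~Schmeding, \emph{On the singularities of the exponential function of a semidirect product}, arXiv:2408.15053.

\bibitem[FJKW14]{FJKW}
L.~Frerick, E.~Jord\'a, T.~Kalmes, and J.~Wengenroth, \emph{Strongly continuous semigroups on some Fr\'echet spaces}, J. Math. Anal. Appl. \textbf{412} (2014), 121--124.

\bibitem[Gea78]{Gearhart}
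L.~Gearhart, \emph{Spectral theory for contraction semigroups on Hilbert space}, Trans. Amer. Math. Soc. \textbf{236} (1978), 385--394.

\bibitem[Gl\"o06]{Gloeckner}
H.~Gl\"ockner, \emph{Fundamental problems in the theory of infinite-dimensional Lie groups}, arXiv:math/0602078.

\bibitem[GN12]{GNcia}
H.~Gl\"ockner and K.-H.~Neeb, \emph{When unit groups of continuous inverse algebras are regular Lie groups}, Studia Math. \textbf{211} (2012), 95--109.

\bibitem[GN26]{GNbook}
H.~Gl\"ockner and K.-H.~Neeb, \emph{Infinite-dimensional Lie groups}, arXiv:2602.12362.

\bibitem[Ham82]{Hamilton}
R.~S.~Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem[HN09]{HN}
K.~H.~Hofmann and K.-H.~Neeb, \emph{Pro-Lie groups which are infinite-dimensional Lie groups}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 351--378.

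\bibitem[Nee06]{Neeb}
K.-H.~Neeb, \emph{Towards a Lie theory of locally convex groups}, Japan. J. Math. \textbf{1} (2006), 291--468.

\bibitem[Pr\"u84]{Pruess}
J.~Pr\"u{\ss}, \emph{On the spectrum of $C_0$-semigroups}, Trans. Amer. Math. Soc. \textbf{284} (1984), 847--857.

\bibitem[Vrb73]{Vrbova}
P.~Vrbov\'a, \emph{The structure of maximal spectral spaces of generalized scalar operators}, Czechoslovak Math. J. \textbf{23} (1973), 493--496.

\bibitem[Yoc95]{Yoccoz}
J.-C.~Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque \textbf{231} (1995), 3--88.

\end{thebibliography}

\end{document}
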